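# The Workspace Needed for Deterministic Linear-Time Selection from Read-Only Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $k$-th smallest of $N$ elements in a read-only array can be found by a deterministic comparison-based algorithm in $O(N)$ time with $O(N^{\varepsilon})$ bits of workspace, for any fixed $\varepsilon>0$. The best previous deterministic linear-time algorithm uses $\Theta(N)$ bits (Elmasry et al. [TCS, 2014]). With $N^\varepsilon$ bits the best bound was $O(N\log^*N)$ (Frederickson [JCSS, 1987]), which is optimal for multi-pass streaming algorithms (Chan [TALG, 2010]). Combined with Chan's lower bound for random access, our result shows that $N^{\Omega(1)}$ bits are necessary and sufficient for linear time. More generally, we obtain $O(N\log_S N)$ time with $O(S)$ bits for all $\log^3N\le S\le N$, which removes the iterated logarithm from the known trade-off.

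## 1 Introduction

We consider the selection problem when the input cannot be modified and the workspace is small. The textbook algorithm of Blum et al. [2] takes linear time, but it has to remember which elements have been eliminated. Frederickson [6] showed in 1987 how to do without this information at the price of a factor of $\log^*N$, and Chan [3] proved that the price is unavoidable if the input is read sequentially.

We show that random access removes this factor. Our algorithm finds the surviving elements without scanning the array, although its workspace is far too small to record where they are.

**Models of computation.** In the *read-only random-access* model, the input is an array of $N$ elements from a totally ordered set. Any two of them can be compared in constant time, and no other operation on them is allowed. The algorithm runs on a RAM with $\Theta(\log N)$-bit words and has $O(S)$ bits of writable memory. Given $k$, it must report the position of the $k$-th smallest element. In the *multi-pass streaming* model, the array can only be read by left-to-right scans, and the algorithm can hold $s$ elements.

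**Prior results on selection.** Munro and Paterson [11] gave a streaming algorithm that makes $O(\log_sN)$ passes when $s=\Omega(\log^2N)$. Frederickson [6] reduced its running time to $O(N\log^*s+N\log_sN)$. Munro and Raman [12] studied smaller workspaces and randomly ordered inputs.

Chan [3] proved two lower bounds for the median. First, every comparison-based algorithm with random access and $S$ bits needs $\Omega(N\log\log_SN)$ expected time, and randomized algorithms attain this bound. Second, every deterministic comparison-based streaming algorithm needs $\Omega(N\log^*(N/s)+N\log_sN)$ time. He asked whether the second bound also holds with random access.

Elmasry, Juhl, Katajainen and Satti [5] showed that it fails as stated, because one bit per element can replace one word per element. They obtained $O(N\log^*(N/S)+N\log_SN)$ time for $\log^3N\le S\le N$, which is the best bound we know of. It is still superlinear for every $S=o(N)$. This left open whether the iterated logarithm is inherent, and in particular whether linear time is possible with a sublinear number of bits.

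| Workspace | Time | Notes |
|---|---|---|
| $O(N)$ words | $O(N)$ | [2] |
| $O(N)$ bits | $O(N)$ | [5] |
| $s$ words | $O(N\log^*s+N\log_sN)$ | [6] |
| $S$ bits | $O(N\log^*(N/S)+N\log_SN)$ | [5] |
| $s$ elements | $\Omega(N\log^*(N/s)+N\log_sN)$ | streaming only [3] |
| $S$ bits | $\Omega(N\log\log_SN)$ | also randomized [3] |
| $S$ bits | $O(N\log_SN)$ | **new** |
| $N^\varepsilon$ bits | $O(N)$ | **new** |

*Table 1: Known and new bounds. All upper bounds are deterministic, and they assume $s\ge\log^2N$ or $S\ge\log^3N$.*

**Our contributions.** In $O(N)$ time and with $O(\log^3N)$ words, we narrow the answer down to an interval containing $N/\log N$ elements (Theorem 6). Exact selection then takes $O(N\log_SN)$ time (Theorem 7). Thus the $\log^*$ term is not needed for any $S\ge\log^3N$, and linear time is attainable exactly when $S=N^{\Omega(1)}$ (Corollary 8).

The algorithm is uniform, and the time bounds count all operations. Its constants are enormous, so the result is purely asymptotic. We make no claim of optimality for $S=N^{o(1)}$.

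**Summary of our approach.** If $N/y$ candidates remain, a linear-time scan can spend $y$ comparisons on each and leave about $N/2^y$ of them. This takes $\log^*N$ scans in total. To do better, the later scans must avoid looking at the eliminated elements.

Afshani, Brodal and Sitchinava [1] faced a similar conflict between scans and comparisons for planar maxima. Their algorithm handles its subproblems in order, and uses what the earlier ones discover to raise the parameter of the later ones. In their analysis, each subproblem either is comparatively cheap or raises the parameter, and the latter cannot happen often.

Our schedule for selection is similar. The array is processed in small blocks, and each block guesses the location of the median from a sample. The guesses of earlier blocks let later blocks work at a finer scale. If the guesses keep being right, a single pass goes through all the scales. It remains to make the blocks with wrong guesses cheap.

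To this end, each block computes a short *index*, from which its elements in any narrow range of values can be found with few probes. There is no room to keep the index. The block uses it as the seed of its sample and then forgets it. If the guess is wrong, the sample was biased. Only a few seeds give biased samples, so the index can later be recovered from the input itself.

This second step draws on several ideas from other areas.

- Taking seeds from the input goes back to Goldreich and Wigderson [8].
- The principle that a string is either a good seed or compressible is the *compress-or-random* method of catalytic computation; see, e.g., [4].
- Listing the bad seeds of a sampler is a form of list decoding [14].
- The index is made short enough by *coded caching*, introduced by Maddah-Ali and Niesen [10]. We use a product arrangement similar to that of [15].

## 2 Preliminaries

Logarithms are binary, and ties between elements are broken by position. By adding $O(N)$ virtual elements smaller or larger than all others, we may assume that $N$ is a power of $4$ and that $k=N/2$. We call the element of this rank the *median*. We also assume that $N$ exceeds a suitable absolute constant.

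Let $F(x)$ be the fraction of the input elements that are at most $x$. An *interval* $(\alpha,\beta]$ is a range of values, represented by the positions of two input elements $\alpha$ and $\beta$.

### 2.1 Summaries

The next two lemmas are essentially from [6, 11]. We include their proofs for completeness.

**Lemma 1.** *Let $2\le d\le\sqrt N$ be a power of two. Consider a stream of $m\le N$ input elements, possibly with repetitions. In $O(m\log d+d\log^3N)$ time and with $O(d\log^2N)$ words, we can choose at most $2d$ of them such that every range of values with more than $m/d$ items of the stream contains a chosen element.*

We call the chosen elements a *$d$-summary*.

*Proof.* Let $\sigma$ be a power of two with $8d\log N\le\sigma<16d\log N$, and let $u=\sigma/(8d)$. Cut the stream into groups of $\sigma$ items. From each group keep the items whose ranks are multiples of $u$, with weight $u$. Recursive median finding does this in $O(\sigma\log d)$ time per group. The items of a final incomplete group are kept with weight $1$.

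Whenever $2\sigma$ stored items have equal weight, sort them and keep every second one with doubled weight. These halvings take $O((dm/\sigma)\log\sigma)=O(m)$ time, and $O(\sigma\log N)$ items are stored at any moment.

Consider the total weight of the items below a given value, with or without that value. The first step changes it by at most $u$ per group, and so by at most $m/(8d)$. The halvings at any one weight change it by at most $m/(2\sigma)$, and they occur at no more than $\log N$ weights. The total change is at most $m/(4d)$.

A range with more than $m/d$ items therefore has final weight more than $m/(2d)$. Sort the stored items, and choose those at which the cumulative weight reaches the positive multiples of $m/(2d)$. ∎

**Lemma 2.** *Let $d$ be as above. An interval with $m$ elements that contains the median can be shrunk to one with at most $m/d+1$ elements that contains the median, in $O(N+m\log d)$ time and with $O(d\log^2N)$ words.*

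*Proof.* One scan computes a $d$-summary of the elements in the interval. A second scan locates these elements in the summary by binary search, and so determines the ranks of the summary elements. They cut the interval into pieces, and we keep the piece containing the median. ∎

### 2.2 Blocks, Tables and Scales

Let $b$ be the largest power of $4$ not exceeding $(\log\log N)^{1/4}$. We divide the array into $n=N/b$ *blocks* of $b$ elements. The position of an element within its block is its *offset*.

A string of $O(b^3)$ bits fits in a word, and there are only $2^{O(b^3)}=o(\log N)$ such strings. We tabulate several functions on such strings in advance, by exhaustive search. The largest search, in Lemma 11, is over at most $2^{b2^b}=N^{o(1)}$ objects of $o(\log N)$ bits each. All tables are therefore built in $o(N)$ time and occupy $O(\log N)$ words. The cost of a lookup is the number of fields that we write into its argument or read from its result.

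Let $q_0$ be a sufficiently large constant power of two. The *scales* are the numbers $q_0,q_0^5,q_0^{25},\dots$. A scale $q$ is *small* if $q^{7000}\le\log b$. In particular, $q_0$ is small. Every fixed power of a small scale is polylogarithmic in $b$, and hence much less than $b$. We use this fact throughout.

**Definition 3 (Good intervals).** Let $\delta_q=q^{-6}$. An interval $(\alpha,\beta]$ is *$q$-good* if both $\frac12-F(\alpha)$ and $F(\beta)-\frac12$ lie in $[\delta_q,5\delta_q]$. The *left $q$-window* consists of the elements $x$ with $\frac12-F(x)\in[2\delta_q,4\delta_q]$. The *right $q$-window* consists of those with $F(x)-\frac12\in[2\delta_q,4\delta_q]$.

A $q$-good interval has at most $10\delta_qN$ elements. It contains the median and the windows of all larger scales.

## 3 Upper Bound for Selection

The algorithm works in *stages*. Between stages it maintains the following.

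**Invariant 4 (State at scale $q$).** The algorithm has

1. a $q$-good interval $I=(\alpha,\beta]$;
2. a *scanner*, that is, a deterministic procedure that takes a block and returns some of the block's elements that lie in $I$;
3. for each offset, a counter that counts some of the elements $x\le\alpha$ at that offset.

An element is *lost* if it lies in $I$ and is not returned by the scanner, or if it is at most $\alpha$ and is not counted. At most $qn$ elements are lost.

The elements returned by the scanner are called *scanned*. A *pass* runs the scanner on all blocks in order, and the *cost* of the scanner is the time taken by a pass. The main technical lemma says that a stage replaces the scanner by a cheaper one.

**Lemma 5.** *Suppose we have a state at a small scale $q$, with a scanner of cost $C$. In $O(C+N/q)$ time and with $O(\log^3N)$ additional words, we can find a scale $q'\ge q^5$ and a $q'$-good interval. If $q'$ is small, we also obtain a state at scale $q'$. Its scanner has cost $O(N/q)$, uses $O(\log^3N)$ words, and does not call the old scanner. All hidden constants are absolute.*

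Sections 4 and 5 prove the lemma. We first derive our results from it.

**Theorem 6.** *An interval that contains the median and at most $N/\log N$ elements can be found deterministically in $O(N)$ time with $O(\log^3N)$ words.*

*Proof.* A $q_0^6$-summary of the whole array contains an element of each $q_0$-window. Two more scans identify such a pair and compute the counters exactly. With the scanner that reads the entire block, this is a state at scale $q_0$ whose scanner has cost $O(N)$.

Apply Lemma 5 until the scale is no longer small. The first stage takes $O(N)$ time, and a stage that follows one at scale $q$ takes $O(N/q)$ time. The scales at least double, so the total time is $O(N)$.

We now have an interval with at most $N/y$ elements, where $y=(\log b)^{\Omega(1)}=(\log\log\log N)^{\Omega(1)}$. Apply Lemma 2 with $\log d=\min\{\lfloor y\rfloor,\lceil\log\log N\rceil\}$. This takes $O(N)$ time and leaves at most $N/d$ elements, so we can replace $y$ by $d$. After a constant number of such steps, $y\ge\log N$. ∎

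**Theorem 7.** *For $\log^3N\le S\le N$, the $k$-th smallest of $N$ elements in a read-only array can be found by a deterministic comparison-based algorithm in $O(N\log_SN)$ time with $O(S)$ bits.*

*Proof.* If $S<2^{\sqrt{\log N}}$, then $\log^*N=O(\log_SN)$, and the algorithm of [5] has the claimed running time.

Otherwise, apply Theorem 6, and then apply Lemma 2 repeatedly with $d=\Theta(\sqrt S)$. This uses $O(S)$ bits. Each application takes $O(N)$ time because $m\le N/\log N$. After $O(\log_SN)$ applications only $O(1)$ elements remain, and we compute their ranks by scanning. ∎

**Corollary 8.** *Deterministic comparison-based selection from read-only memory is possible in $O(N)$ time with $O(S)$ bits if and only if $S=N^{\Omega(1)}$.*

*Proof.* Sufficiency follows from Theorem 7. Necessity follows from the $\Omega(N\log\log_SN)$ lower bound of [3]. ∎

## 4 Indices and Samples

Throughout this section, fix a small scale $p$ and put
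$$Q=p^{31},\qquad \eta=1/Q.$$
Then $Q$ is a power of two and $b\ge2^{Q^{225}}$. A *seed* is a string of $b/Q^{123}$ bits.

### 4.1 The Index of a Block

The index has to be computed before we know which narrow interval $J'$ will be requested. It must also be too short to list the elements that it covers.

**Lemma 9.** *Let $J$ be an interval, and let $Z$ be a set of elements of a block $w$ that lie in $J$. In $O(|Z|\log Q+Q^{200})$ time we can compute a seed $\mathrm{idx}(Z)$ with the following property.*

*There is a procedure $\mathrm{Extract}(\mu,w,J,J')$ that, for every seed $\mu$ and every interval $J'\subseteq J$, takes $O(b/Q^{67})$ time and returns only elements of $w$ in $J'$. It returns all of $Z\cap J'$ provided that*

1. *$\mu=\mathrm{idx}(Z)$;*
2. *$Z$ omits at most $Q$ of the elements of $w$ in $J$; and*
3. *$w$ has at most $b/Q^{200}$ elements in $J'$.*

*Proof.* Let $K=Q^{200}$ and $\kappa=Q^{68}$. The index has four components.

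*Pivots.* Split $Z$ by rank into at most $K$ parts, each except the last having exactly $b/K$ elements. This takes $O(|Z|\log K)$ time. The largest element of a part is its *pivot*. The index records the number of pivots and their offsets.

For an offset $o$, let $\chi(o)=c$ if its element is in part $c$, and let $\chi(o)=0$ if its element is not in $Z$. Let $\chi'(o)$ be the number of the first pivot that is at least the element at $o$. If there is no such pivot, or if the element is outside $J$, let $\chi'(o)=0$. Given the pivots, $\chi'(o)$ can be computed in $O(\log K)$ time. Under condition 2, $\chi'$ differs from $\chi$ at no more than $Q$ offsets.

*Cells.* Let $V=\{0,\dots,\kappa-1\}^K$ and $a=b/|V|$. Note that $|V|\le2^{Q^{201}}$. A map $h$ from the offsets to $V$ divides the block into *cells* $h^{-1}(z)$. For $1\le c\le K$, let $W_{c,z}$ be the set of offsets $o$ in cell $z$ with $\chi(o)=c$. We want
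$$|h^{-1}(z)|\le2a\quad\text{and}\quad|W_{c,z}|\le2a/K\qquad\text{for all } c,z.\tag{1}$$

Choose $h$ from the pairwise independent family of affine maps over the field with $b$ elements, truncated to $\log|V|$ bits. By Chebyshev's inequality, each condition in (1) fails with probability at most $K/a$. There are $(K+1)|V|$ conditions, and $K(K+1)|V|^2<b$. Hence some $h$ satisfies (1), and the index records it in $2\log b$ bits.

*Parities.* By (1), there are at most $(eK)^{2a/K}$ possibilities for $W_{c,z}$ as a subset of its cell. Encode it by a string $\langle W_{c,z}\rangle$ of $(4a/K)\log K$ bits. Let $e_c$ be the $c$-th unit vector. For every $v\in V$ and $1\le t<\kappa$, the index records the bitwise exclusive or
$$Y_{v,t}=\bigoplus_{c\,:\,v_c=0}\langle W_{c,\,v+te_c}\rangle.\tag{2}$$
These strings have at most $4\kappa b(\log K)/K$ bits in total.

*Colors.* As in [13], color the labelings in $\{0,\dots,K\}^b$ greedily so that distinct labelings at Hamming distance at most $2Q$ get different colors. A color takes $O(Q\log b)$ bits. Let $R_c=\{o:h(o)_c=0\}$, which by (1) has at most $2b/\kappa$ offsets. For each $c$, the index records the color of the labeling that equals $\chi$ on $R_c$ and is zero elsewhere.

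The total length is $O(b\log Q/Q^{132}+KQ\log b)$. This is less than $b/Q^{123}$, and we pad the index to that length. The last three components depend only on $\chi$, so they are obtained by one table lookup.

*Extraction.* We show how to recover any one part $c$. Compute $\chi'$ on $R_c$, and extend it by zeros. Exactly one labeling within distance $Q$ of this one has the recorded color, and it gives $\chi$ on $R_c$. We now know $W_{c',z}$ for all $c'$ and all $z$ with $z_c=0$.

Consider a cell $z$ with $z_c=t\ne0$, and let $v=z-te_c$. One term of $Y_{v,t}$ is $\langle W_{c,z}\rangle$. Every other term belongs to a cell $v+te_{c'}$ with $c'\ne c$. The $c$-th coordinate of such a cell is zero, so that term is known. Thus (2) reveals $W_{c,z}$, and we obtain all of part $c$.

Extract finds the first pivot that exceeds the left endpoint of $J'$. It recovers the part of this pivot and the next part, if they exist, and returns those of their elements that lie in $J'$. Under condition 3, these two parts contain $Z\cap J'$.

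Everything except the comparisons is done by table lookup, so the time is $O((b/\kappa)\log K+K)=O(b/Q^{67})$. On an arbitrary seed, Extract gives up if $|R_c|>2b/\kappa$, if decoding fails, or if a decoded part has more than $b/K$ elements. The time bound therefore holds for every seed. ∎

### 4.2 The Sample of a Seed

Each block draws its sample from a fixed collection of blocks, called its *territory*.

**Lemma 10.** *We can assign to each block a territory of $D=Q^{54}$ blocks, counted with multiplicity and computable in $Q^{O(1)}$ time, such that the following holds. For every function $f$ from the blocks to $[0,1]$, all but $n/Q^4$ blocks have a territory on which the average of $f$ is within $\eta$ of its overall average.*

*Proof.* The Margulis–Gabber–Galil graph on $\mathbb Z_{\sqrt n}\times\mathbb Z_{\sqrt n}$ is $8$-regular. Its edges are given by explicit affine maps, and its nontrivial eigenvalues have absolute value at most $5\sqrt2$ ([7]; see [9, Theorem 8.2]). Identify its vertices with the blocks.

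The territory of $w$ consists of the endpoints of all $8^t=D$ walks of length $t=18\log Q$ from $w$. The mean squared deviation of the territory averages from the overall average is at most $(5\sqrt2/8)^{2t}=(25/32)^t\le Q^{-6}$. Markov's inequality gives the claim. ∎

Arrange the $b$ offsets in $Q^{60}$ *columns* and $b/Q^{60}$ *rows*. Divide the rows into $\rho=b/Q^{120}$ groups of $Q^{60}$ rows each. A *code* assigns to every seed one row from each group.

**Lemma 11.** *There is a code with the following property. For every function $\varphi$ from the rows to $\{0,\frac1D,\dots,1\}$, there are fewer than $Q^{63}$ seeds on whose rows the average of $\varphi$ differs by at least $\eta$ from its overall average.*

*Proof.* Choose all rows of all seeds independently and uniformly. Fix $\varphi$. By Hoeffding's inequality, a given seed deviates with probability at most $2\exp(-2\eta^2\rho)=2\exp(-2b/Q^{122})$. There are $2^{b/Q^{123}}$ seeds, so the probability that $Q^{63}$ of them deviate is at most
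$$\Bigl(2^{b/Q^{123}}\cdot2\exp(-2b/Q^{122})\Bigr)^{Q^{63}}\le\exp(-b/Q^{59}).$$
The number of functions $\varphi$ is $(D+1)^{b/Q^{60}}<\exp(b/Q^{59})$, and a union bound finishes the proof. ∎

We find such a code by exhaustive search and fix it.

**Definition 12 (Samples).** The multiset $\mathrm{Sample}(w,\mu)$ consists of the elements in the rows of the seed $\mu$, taken from all columns of all blocks in the territory of $w$. It has $DQ^{60}\rho=b/Q^6$ items.

**Lemma 13.** *Given a block $w$, a column $\gamma$ and an element $\tau$, we can compute in $O(b/Q^6)$ time a set $\mathrm{List}(w,\gamma,\tau)$ of fewer than $Q^{63}$ seeds. It contains every seed $\mu$ for which the following two numbers differ by at least $\eta$:*

- *the fraction of items at most $\tau$ in column $\gamma$ of $\mathrm{Sample}(w,\mu)$;*
- *the fraction of items at most $\tau$ in column $\gamma$ of the territory of $w$.*

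*Proof.* Read column $\gamma$ of the territory, which has $Db/Q^{60}=b/Q^6$ items. For each row, let $\varphi$ be the fraction of its $D$ items in this column that are at most $\tau$. Look up the seeds that deviate for $\varphi$ in the sense of Lemma 11. ∎

## 5 Proof of Lemma 5

A stage makes six passes with the old scanner. Passes 1–4 find the new interval and counters, and passes 5 and 6 build the new scanner. We show that each pass takes $O(N/q)$ time beyond the cost of the scanner. This bound absorbs an overhead polylogarithmic in $b$ per block, and an overhead polylogarithmic in $N$ per pass.

For $\tau\in I$, let $\tilde F(\tau)$ be the sum of the counters plus the number of scanned elements at most $\tau$, divided by $N$. By Invariant 4, $|\tilde F(\tau)-F(\tau)|\le q/b$. An interval $(\alpha',\beta']$ with endpoints in $I$ *passes the $p$-test* if both $\frac12-\tilde F(\alpha')$ and $\tilde F(\beta')-\frac12$ lie in $[1.5\delta_p,4.5\delta_p]$.

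**Observation 14.** *Let $p\le\log b$ be a scale. An interval that passes the $p$-test is $p$-good. An interval with endpoints in $I$ that lie in the left and right $p$-windows passes the $p$-test.*

### 5.1 Finding the New Interval

**Pass 1: growing a tree.** We maintain a tree whose nodes are pairs $(J,p)$ of an interval and a scale. Initially it consists of the root $(I,q)$. Nodes whose scale is not small do nothing. A node of small scale $p$ uses Section 4 with $Q=p^{31}$, and it regards the blocks as divided into $p$ *segments* of $n/p$ consecutive blocks.

For each block $w$ in order, we call Algorithm 1 at the root, with $Z$ the set of scanned elements of $w$.

> **Algorithm 1.** $\mathrm{Visit}((J,p),w,Z)$, for a small scale $p$.
>
> 1. Add $|Z|$ to the load of the node, which is initially zero. If the load exceeds $10\delta_pN$, return.
> 2. For each child $(J',p^5)$, call $\mathrm{Visit}((J',p^5),w,Z\cap J')$.
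> 3. Form $\mathrm{Sample}(w,\mathrm{idx}(Z))$ and select its two items of rank $(\frac12\pm3\delta_{p^5})\,b/Q^6$. These are the *guesses* of $w$ at the node.
> 4. Feed both guesses to the node's $2p$-summary for the current segment.
> 5. If $w$ ends a segment, finish the summary. For every pair $\alpha'<\beta'$ of its elements that lie in $J$, create a child $((\alpha',\beta'],p^5)$.

A new child starts work with the next block, which begins one of the child's own segments.

A node of scale $p$ creates at most $p\cdot(4p)^2\le p^4$ children. By induction, there are at most $p$ nodes of scale $p$. A node of small scale $p$ processes at most $10N/p^6$ elements past step 1. It spends $O(p^4)$ time on each of them, to forward it and to build the index. Its samples take $O(N/Q^6)$ time in total, using linear-time selection [2]. So the node takes $O(N/p^2)$ time, and the whole tree takes $\sum_{p\ge q}O(N/p)=O(N/q)$ time.

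**Pass 2: choosing a path.** Reset the loads and make another pass with the finished tree, performing only steps 1 and 2. Each node also counts how many of the elements it processes are at most each endpoint of each of its children.

Now start at the root. At a node $(J,p)$ of small scale, move to the *earliest created* child that passes the $p^5$-test. Stop if there is no such child.

These tests can be evaluated from the counts. Indeed, by induction every node on the path is good at its scale, so it never exceeds its load. It therefore receives all scanned elements of its interval in pass 2, and its counts give $\tilde F$ at the endpoints of its children. For the same reason, in pass 1 it received the scanned elements of its interval from every block after its creation.

If the path reaches a scale that is not small, we output that node and the stage is over. Assume from now on that all scales on the path are small.

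Call a block $w$ *accurate* at a path node $(J,p)$ if its lower guess lies in the left $p^5$-window and its upper guess lies in the right $p^5$-window. Here and below, $Z$ is the set of scanned elements of $w$ in $J$. *Assign* each block to the deepest path node that existed when pass 1 reached the block. The next lemma is our counterpart of the dichotomy in [1].

**Lemma 15.** *At most $2n/p$ of the blocks assigned to a path node $(J,p)$ are accurate at that node.*

*Proof.* The assigned blocks form consecutive segments. Suppose one of these segments has more than $n/p^2$ accurate blocks. Then each $p^5$-window contains more than $n/p^2$ of the segment's $2n/p$ guesses. So the $2p$-summary has an element in each window.

Both windows lie in $J$. By Observation 14, a child that passes the test is created at the end of this segment, and no later block is assigned to $(J,p)$. Hence every assigned segment but the last has at most $n/p^2$ accurate blocks. The last has at most $n/p$. ∎

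**Pass 3: thresholds.** For each path node $(J,p)$, compute a $(Q/2)$-summary $T$ of the scanned elements in $J$. Its at most $Q$ elements are the *thresholds* of the node. A range inside $J$ with $\eta N$ elements has at least $\eta N-qn>20\delta_pN/Q$ scanned elements, so it contains a threshold.

For the last path node $(J,p)$, set $q'=p^{3125}$. This is a scale, and $q^5\le q'\le\log b$. In the same pass, compute a $(1/\delta_{q'})$-summary of the scanned elements in this $J$. Each $q'$-window has at least $2\delta_{q'}N-qn>\delta_{q'}N$ scanned elements, so this summary meets both windows.

**Pass 4: counting.** For every element $\tau$ of the summaries from pass 3 and every offset, count the scanned elements at that offset that are at most $\tau$. To do so, send each scanned element down the path for as long as it lies in the intervals. At each node, locate it by binary search among the node's summary elements and the endpoints of the next node. Prefix sums then give the counts. Passes 3 and 4 take $O(\delta_pN\log p)$ time at a node of scale $p$.

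We now choose two elements of the $(1/\delta_{q'})$-summary that form an interval $I'$ passing the $q'$-test. This interval is $q'$-good, and it is contained in every interval on the path. The new counters are the old counters plus the counts for the left endpoint of $I'$. If $q'$ is not small, the stage is over.

### 5.2 Recovering the Indices

Fix a path node $(J,p)$. For a column $\gamma$, let $F_\gamma(\tau)$ be the fraction of elements at most $\tau$ in column $\gamma$ of the whole array. For $\tau\in T$, the old counters and pass 4 give an estimate $\tilde F_\gamma(\tau)$. A column of the array has $N/Q^{60}$ elements, so
$$|\tilde F_\gamma(\tau)-F_\gamma(\tau)|\le qQ^{60}/b\le\eta.\tag{3}$$

Let $G_{w,\gamma}(\tau)$ be the fraction of items at most $\tau$ in column $\gamma$ of $\mathrm{Sample}(w,\mathrm{idx}(Z))$. We say that $w$ *marks* $\gamma$ if $|G_{w,\gamma}(\tau)-\tilde F_\gamma(\tau)|\ge3\eta$ for some $\tau\in T$.

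**Lemma 16.** *A block that is not accurate marks at least an $\eta$ fraction of the columns.*

*Proof.* Let $G_w(\tau)$ be the fraction of items at most $\tau$ in the whole sample. Note that $\delta_{p^5}=p\eta\ge6\eta$. Since $w$ is not accurate, for one of the two values $\theta=\frac12\pm3\delta_{p^5}$ the corresponding guess $y$ has $|F(y)-\theta|>6\eta$.

- If $F(y)>\theta+6\eta$, take a threshold $\tau$ with $F(\tau)\in(\theta+5\eta,\theta+6\eta]$. Then $\tau<y$, so $G_w(\tau)<\theta$.
- If $F(y)<\theta-6\eta$, take a threshold $\tau$ with $F(\tau)\in(\theta-6\eta,\theta-5\eta]$. Then $\tau>y$, so $G_w(\tau)\ge\theta$.

These thresholds exist because each of the two ranges lies in $J$ and has $\eta N$ elements. In both cases $|G_w(\tau)-F(\tau)|\ge5\eta$.

The difference $G_w(\tau)-F(\tau)$ is the average of $G_{w,\gamma}(\tau)-F_\gamma(\tau)$ over the columns, and each term has absolute value at most $1$. So at least an $\eta$ fraction of the terms have absolute value at least $4\eta$. By (3), their columns are marked. ∎

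**Pass 5: choosing columns.** At each path node, recompute the index and the sample of every block, and find the columns that the block marks. Apart from the index, this takes $O(b/Q^5)$ time per block. For each of the at most $2^b$ sets of columns, count the blocks that mark exactly that set.

If a block marks at least an $\eta$ fraction of the columns, then $Q^2$ independent random columns miss all its marks with probability at most $e^{-Q}\le1/Q$. Hence there is a set $\Gamma$ of at most $Q^2$ columns that contains a marked column of all but $n/Q$ such blocks. We find $\Gamma$ from the counts by exhaustive search.

Define $\mathrm{Decode}(w)$ as follows. For every path node $(J,p)$, every $\gamma\in\Gamma$, every $\tau\in T$ and every $\mu\in\mathrm{List}(w,\gamma,\tau)$, run $\mathrm{Extract}(\mu,w,J,I')$. Return the union of the results. By Lemmas 9 and 13, one node contributes
$$O\bigl(Q^3\,(b/Q^6+Q^{63}\cdot b/Q^{67})\bigr)=O(b/Q)$$
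time. So Decode takes $O(b/q)$ time.

Let $X_w$ be the set of offsets of the scanned elements of $w$ that lie in $I'$ and are not returned by $\mathrm{Decode}(w)$. Call $w$ *damaged* if the old scanner omits at least $q^2$ of its elements in $I$. By Invariant 4, at most $n/q$ blocks are damaged.

**Lemma 17.** *The set $X_w$ is empty for all but $O(n/q)$ blocks.*

*Proof.* Exclude the damaged blocks. Among the blocks assigned to a path node $(J,p)$, also exclude the following.

1. The accurate blocks. By Lemma 15, there are at most $2n/p$.
2. The remaining blocks that mark no column of $\Gamma$. By Lemma 16 and the choice of $\Gamma$, there are at most $n/Q$.
3. The blocks for which, for some $\gamma\in\Gamma$ and $\tau\in T$, the fraction of items at most $\tau$ in column $\gamma$ of the territory differs from $F_\gamma(\tau)$ by more than $\eta$. Applying Lemma 10 to each of the at most $Q^3$ pairs $(\gamma,\tau)$ shows that there are at most $n/Q$.
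4. The blocks with more than $b/Q^{200}$ elements in $I'$. There are at most $10\delta_{q'}Q^{200}n\le n/p$, because $\delta_{q'}\le p^{-18750}$ and $Q^{200}=p^{6200}$.

Summing over the scales $p=q,q^5,\dots$ of the path, we have excluded $O(n/q)$ blocks.

Let $w$ be any other block, and let $(J,p)$ be its node. The block marks some $\gamma\in\Gamma$ through some threshold $\tau$. By (3), $|G_{w,\gamma}(\tau)-F_\gamma(\tau)|\ge2\eta$. Since $w$ was not excluded by item 3, $G_{w,\gamma}(\tau)$ differs by at least $\eta$ from the corresponding fraction in the territory. Lemma 13 gives $\mathrm{idx}(Z)\in\mathrm{List}(w,\gamma,\tau)$.

The block is not damaged and $q^2\le Q$, so condition 2 of Lemma 9 holds. Condition 3 holds by item 4. Therefore Decode returns all of $Z\cap I'$. ∎

### 5.3 The New Scanner

Decode does not know on which blocks it fails, and we cannot afford to store their list. Instead, we detect the large failures by probing a fixed set of offsets.

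**Pass 6: choosing probes.** Run both the old scanner and Decode on each block to obtain $X_w$. For every set of offsets, count the blocks whose $X_w$ equals that set. By exhaustive search, find a set $\Pi$ of $b/q$ offsets that minimizes
$$L(\Pi)=\sum_{w\,:\,|X_w\cap\Pi|<q^2}|X_w|.$$

**Lemma 18.** *The chosen set satisfies $L(\Pi)\le2q^3n$.*

*Proof.* Consider a uniformly random $\Pi$. A block with $|X_w|<2q^3$ contributes less than $2q^3$. For any other block, $|X_w\cap\Pi|$ is hypergeometric with mean $|X_w|/q\ge2q^2$, and its variance is at most its mean. By Chebyshev's inequality, it is below $q^2$ with probability at most $4q/|X_w|$. The expected contribution of such a block is thus at most $4q$. Hence the expectation of $L(\Pi)$ is at most $2q^3n$. ∎

> **Algorithm 2.** The new scanner, on a block $w$.
>
> 1. Run $\mathrm{Decode}(w)$.
> 2. Among the elements of $w$ at the offsets in $\Pi$, count those that lie in $I'$ and were not returned by Decode.
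> 3. If there are at least $q^2$, read the whole block and return all its elements in $I'$. Otherwise return the output of Decode.

Steps 1 and 2 take $O(b/q)$ time. The whole block is read only if it is damaged or $X_w$ is nonempty. By Lemma 17, this happens for $O(n/q)$ blocks. So the new scanner has cost $O(N/q)$. It uses only the tables, the path, the sets $T$ and $\Gamma$ of the path nodes, $\Pi$ and $I'$. In particular, the old scanner can be discarded.

An element that is lost in the new state was either lost in the old state or is counted by $L(\Pi)$. The number of lost elements is therefore at most $qn+2q^3n\le q'n$, and Invariant 4 holds at scale $q'$.

Finally, we bound the space. The number of tree nodes, the number of summaries and the parameters of the summaries are all polylogarithmic in $b$. The summaries thus take $\log^2N\cdot(\log b)^{O(1)}$ words. The tables and all counters take $O(\log N)$ words. The stage therefore uses $O(\log^3N)$ words, which completes the proof of Lemma 5. ∎
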